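# SUMS OF TWO SQUARES AND THE ALEXANDER POLYNOMIALS OF ACHIRAL KNOTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which polynomials are Alexander polynomials of achiral knots. The description uses explicit Seifert matrices and leads to a decision algorithm. For +achiral knots, and up to square factors, it amounts to a two-squares condition at the roots and a congruence modulo 4. An ideal class obstruction shows that the square factors cannot be dropped. As an application we find, in each degree, all leading coefficients of Alexander polynomials of achiral knots.

**Contents**

1. Introduction
2. The polynomials of achiral knots
3. Reduction to symmetries of order four
4. Seifert matrices of rotary knots
5. Sums of two squares and square classes of polynomials
6. The leading coefficient
7. Deciding whether a polynomial occurs

## 1. Introduction

An oriented knot $K$ is *achiral* if some orientation reversing diffeomorphism of $S^3$ maps it to itself. It is *+achiral* or *−achiral* if this can be done preserving or reversing the orientation of $K$. The Alexander polynomial $\Delta$ takes the same value on $K$ and on its mirror image $!K$, yet achirality restricts it strongly.

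Stoimenow [St] showed that the determinants of achiral knots are precisely the odd sums of two squares. He also asked whether the leading coefficient of $\Delta$ must be a square, up to a prescribed sign. Both are instances of one problem: *which polynomials belong to achiral knots?*

For −achiral knots the answer is known. Their Conway polynomials have the form $\phi(z)\phi(-z)$, by Hartley and Kawauchi [HK] and Hartley [Ha], and Boyle and Chen [BC] realized all of these. Kawauchi [Ka] conjectured the same factorization for all achiral knots. This was disproved in [EHW], and Stoimenow's question was answered negatively in [CM].

For +achiral knots the general results so far are necessary conditions. The polynomial is a square if the symmetry is an involution [HK]. In general there are Hartley's conditions modulo 2 [Ha], and Conant [Co] recently proved Kawauchi's factorization modulo 4. The aim of this paper is to solve the +achiral case, and with it the whole problem.

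In §2 we state the results. Theorem 2.1 describes the polynomials exactly, theorem 2.2 makes the description effective, and theorem 2.3 gives a closed arithmetic criterion up to square factors.

In §3 we reduce to knots with a symmetry of order four. The necessity half of this reduction follows Hartley and Conant. In §4 we determine the Seifert matrices of these knots, by an equivariant version of Seifert's band construction. In §5 we prove the arithmetic criterion. We also show that $1-28z^2+656z^4$ satisfies the criterion but belongs to no achiral knot.

In §6 we return to Stoimenow's question. In every degree above one, the suitably signed leading coefficient is a square *modulo 4*, and there is no other restriction (theorem 6.1). The algorithm is given in §7.

## 2. The polynomials of achiral knots

We normalize $\Delta$ by $\Delta(t)=\Delta(t^{-1})$ and $\Delta(1)=1$. Put $z=t^{1/2}-t^{-1/2}$ and $y=z^2$. A *knot polynomial* is an element of $\mathbb Z[y]$ with constant term 1. For odd $\lambda>0$ let
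$$[\lambda]=(t^{\lambda/2}-t^{-\lambda/2})/z\in\mathbb Z[y].$$

For $k,\gamma\ge0$ let $L_{k,\gamma}$ be the lattice with basis
$$e_j,\ he_j\quad(1\le j\le k),\qquad h^ra_j,\ h^rb_j\quad(1\le j\le\gamma,\ 0\le r\le3).$$
Here $h$ is the automorphism with $h^4=1$ and $h^2e_j=-e_j$. Let $E$ be the span of the $e_j$ and $he_j$. We consider integral bilinear forms $V$ with
$$V(hx,hx')=-V(x',x).\tag{1}$$
Let $V_0$ be the form whose non-zero values on the basis are
$$V_0(e_j,e_j)=V_0(e_{j+1},e_j)=V_0(e_1,he_1)=V_0(a_j,b_j)=1$$
and those forced by (1).

**Definition 2.1.** A form $V$ on $L_{k,\gamma}$ is *admissible* if it satisfies (1), $V-V_0$ is symmetric, and
$$V(e,he)\equiv V_0(e,he)\pmod 4\qquad\text{for all }e\in E.$$
We put $\Delta_V=\det(t^{1/2}V-t^{-1/2}V^T)$.

**Theorem 2.1.** *A knot polynomial $\Delta$ belongs to a +achiral knot if and only if*
$$\Delta(t)=f(t)^2\,\prod_j\Delta_{V_j}(t^{w_j})$$
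*with $f$ a knot polynomial, the $V_j$ admissible and the $w_j$ odd. It belongs to an achiral knot if and only if it has this form or the form $\phi(z)\phi(-z)$ with $\phi\in\mathbb Z[z]$.*

The second sentence follows from the first and the results of [Ha, BC] quoted above. The size of the $V_j$ is not bounded in this statement, so the next result needs a separate proof.

**Theorem 2.2.** *There is an algorithm which decides whether a given polynomial is the Alexander polynomial of an achiral knot, and likewise of a +achiral knot.*

Since all squares occur, it is natural to ask which square classes occur. Consider two conditions on a knot polynomial $\Delta\in\mathbb Z[y]$.

- **(S)** For every root $\eta$ of odd multiplicity, $\eta(\eta+4)$ is a sum of two squares in $\mathbb Q(\eta)$.
- **(C)** $\Delta\cdot[\lambda_1]\cdots[\lambda_r]\equiv\pm g^2\pmod 4$ for some $g\in\mathbb Z[y]$ and odd $\lambda_1,\dots,\lambda_r$, with $r\ge0$.

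**Theorem 2.3.** *A knot polynomial $\Delta$ satisfies* (S) *and* (C) *if and only if $f^2\Delta$ belongs to a +achiral knot for some knot polynomial $f$.*

For $\Delta=1-cy$, condition (S) says that $4c+1$ is a sum of two squares, which is the condition on the determinant in [St]. Conditions of this kind are familiar from algebraic concordance [Le, CMi]. The necessity of (C) is due to Conant [Co]. The main content of theorem 2.3 is sufficiency.

**Remark 2.1.** Both conditions depend only on the square class of $\Delta$. For (C), suppose $f^2P\equiv\pm g^2\pmod 4$. Then $g\equiv fg'\pmod2$ for some $g'$, so $g^2\equiv f^2g'^2\pmod4$. As $f$ is not a zero divisor modulo 4, we get $P\equiv\pm g'^2$.

## 3. Reduction to symmetries of order four

Write $S^3=(\mathbb C\times\mathbb R)\cup\{\infty\}$ and $\rho_\zeta(v,u)=(\zeta v,-u)$. Let $A$ be the axis $\{v=0\}\cup\{\infty\}$.

Suppose that $\zeta$ has order $2^a\ge4$ and that $\rho_\zeta$ preserves an oriented knot $K$. Then $K$ misses $A$. Otherwise $\rho_\zeta^2$ would fix $K$ pointwise, so that $K=A$, and $A$ is reversed. The linking number $\lambda$ of $K$ and $A$ is odd, because $K$ is connected and invariant under the half turn about $A$. We orient $K$ so that $\lambda>0$. If $\zeta=i$, we call $K$ *rotary* and write $\rho=\rho_i$.

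**Lemma 3.1** (after [Co]). *In this situation $\Delta_K$ is a square times the polynomial of a rotary knot. If $K$ is rotary, then for some knot polynomial $f$*
$$\Delta_K\equiv\pm[\lambda]f^4\pmod 4.\tag{2}$$

**Proof.** Let $n=2^{a-1}$. Let $D(t,r)$ be the Alexander polynomial of the link $\bar K\cup\bar A$, the quotient of $K\cup A$ by $\rho_\zeta^2$. The induced symmetry of this link is an involution, so $\Delta_{\bar K}=f^2$ by [HK].

By the Torres conditions [To] we can normalize $D$ so that $D(t^{-1},r^{-1})=D(t,r)$ and $D(t,1)=[\lambda]f^2$. The involution inverts exactly one of the two meridians. Since $D(1,1)\ne0$, this gives $D\in\mathbb Z[y,r+r^{-1}]$. Murasugi's formula [Mu] reads
$$\Delta_K=\pm f^2\prod_{\omega^n=1,\ \omega\ne1}D(t,\omega)=\pm f^2D(t,-1)\Bigl(\prod_{\omega^n=1,\ \operatorname{Im}\omega>0}D(t,\omega)\Bigr)^2.$$
The last product is Galois invariant, so it lies in $\mathbb Z[y]$. By the same formula, $\pm f^2D(t,-1)$ is the polynomial of the rotary knot $K/\rho_\zeta^4$. Finally $D(t,-1)\equiv D(t,1)\pmod4$, which gives (2). $\square$

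**Proposition 3.1.** *The polynomials of +achiral knots are exactly the products $f(t)^2\prod_j\Delta_{K_j}(t^{w_j})$ with $f$ a knot polynomial, $K_j$ rotary and $w_j$ odd.*

**Proof.** Connected sums of +achiral knots are +achiral, and $C\,\#\,!C$ realizes $\Delta_C^2$. For odd $w$ consider the closed braid
$$(\sigma_1\sigma_3\cdots\sigma_{w-2})(\sigma_2\sigma_4\cdots\sigma_{w-1})^{-1}\subset S^1\times D^2.$$
It is unknotted in $S^3$. It is invariant under the half turn of $S^1$ combined with the reflection of $D^2$ that reverses the order of the strands. Used as a pattern on a +achiral knot $C$, it therefore gives a +achiral knot with polynomial $\Delta_C(t^w)$. So all the products occur.

For the converse we follow [Ha] and use induction on the number of JSJ tori; see [Bu] for the facts used. Let $K$ be non-trivial and +achiral, with exterior $X$ and symmetry $\varphi$. Then $\varphi$ acts by $-1$ on $H_1(X)$. We may assume that it preserves the JSJ piece $Y\supset\partial X$.

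The rest of $X$ consists of exteriors $X_j$ of knots $C_j$. Replace each $X_j$ by a solid torus whose meridian is the longitude of $X_j$. This exhibits $Y$ as the exterior of a link $K_0\cup U_1\cup\dots\cup U_r$ in $S^3$, and
$$\Delta_K(t)=\Delta_{K_0}(t)\prod_j\Delta_{C_j}(t^{w_j}),\qquad w_j=\operatorname{lk}(K_0,U_j).$$

After passing to an odd power of $\varphi$, each orbit of the $X_j$ has length one or even length. An orbit of even length contributes a square, and indices with $w_j=0$ contribute nothing. If $\varphi X_j=X_j$ and $w_j\ne0$, then $\varphi$ inverts the meridian of $C_j$. So $C_j$ is +achiral, the induction applies to it, and $\varphi$ reverses $U_j$. It remains to treat $\Delta_{K_0}$ and to show that these $w_j$ are odd.

Suppose $Y$ is Seifert fibered. The fibre slope on $\partial X$ is $\varphi$-invariant, so it is the meridian or the longitude. This excludes torus knot exteriors and cable spaces. Hence $Y$ is a composing space, $K_0$ is trivial, and $w_j=\pm1$.

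Suppose $Y$ is hyperbolic. We may take $\varphi|_Y$ to be an isometry whose order is a power of 2. It extends to a periodic map of $S^3$ preserving the link. By [DL] the extension is conjugate to an orthogonal map, hence to some $\rho_\zeta$. There are three cases.

*Case $\zeta=1$.* The knot $K_0$ meets the fixed sphere, so it lies in it and is trivial. A reversed $U_j$ meets the sphere twice, so $w_j=\pm1$.

*Case $\zeta=-1$.* Here $\Delta_{K_0}$ is a square [HK], and a reversed $U_j$ passes through $0$. Let $\omega$ be an invariant closed 1-form generating $H^1(S^3\setminus U_j;\mathbb Z)$. The class of $\int_x^{\varphi x}\omega$ modulo $\mathbb Z$ is independent of $x$. A small invariant meridian at $0$ shows that it is $\frac12$. Taking $x\in K_0$, we see that $w_j$ is odd.

*Case $\zeta^2\ne1$.* Lemma 3.1 applies to $K_0$. A reversed $U_j$ is fixed pointwise by $\varphi^2$. So it is the axis, and $w_j=\pm\lambda$ is odd. $\square$

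## 4. Seifert matrices of rotary knots

Theorem 2.1 follows from proposition 3.1 and the next result.

**Proposition 4.1.** *The polynomials of rotary knots with $\lambda=2k+1$ are exactly the $\Delta_V$ with $V$ admissible on some $L_{k,\gamma}$.*

**Proof.** *Step 1: a model surface.* Place small horizontal discs, cooriented upwards, at the points $p_j=(0,j)$, $|j|\le k$. For $1\le j\le k$ let $c_j$ be a circle with diameter $p_{j-1}p_j$, with consecutive circles in perpendicular planes. Attach bands along the two arcs of $c_j$, with equal half twists, so that $c_j$ has self-linking $1$. Attach $\gamma$ small trivial punctured tori, away from $A$, by bands to the disc at $p_0$. Add all images under powers of $\rho$.

We obtain an oriented invariant surface $\Sigma_{k,\gamma}$. The map $\rho$ preserves its orientation and exchanges its sides. So its Seifert form satisfies (1), with $h=\rho_*$ and also with $h=\rho_*^{-1}$. Pushing the upper of two consecutive circles upwards unlinks them. Hence, for one of the two choices of $h$ and suitable orientations $e_j$ of $c_j$, the Seifert form is $V_0$ on $L_{k,\gamma}$. Since $V_0-V_0^T$ is unimodular, the boundary is connected. It is a rotary knot with $\lambda=2k+1$.

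*Step 2: changing the bands.* Let $\xi,\xi'\in H^1(\Sigma_{k,\gamma})$ be dual to two bands. A crossing change between them adds $\pm(\xi\otimes\xi'+\xi'\otimes\xi)$ to the Seifert form. A full twist adds $\pm\xi\otimes\xi$. Either move can be made, with either sign, together with its three images under powers of $\rho$. Here $\rho$ reverses the sign of a move. The classes $\xi$ generate $H^1$. So these moves produce exactly the forms
$$V_0+\operatorname{Tr}W,\qquad \operatorname{Tr}W=\sum_{r=0}^3(-1)^r(h^r)^*W,\qquad W\text{ symmetric and integral}.\tag{3}$$

*Step 3: every rotary knot arises.* Let $K$ be rotary with $\lambda=2k+1$ and exterior $X$. Represent the generator of $H^1(X;\mathbb Z)$ by a closed form $\omega$. Choose it linear on $\partial X$, and near $A$ equal to the pull-back of a constant form on $A$. By averaging we get $\rho^*\omega=-\omega$. Then $\psi(x)=\int_0^x\omega\in\mathbb R/\mathbb Z$ satisfies $\psi\rho=-\psi$. The action is free off $A$, so an equivariant perturbation there makes $0$ a regular value.

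The surface $\psi^{-1}(0)$ meets $A$ in $2k+1$ points, including $0$, all with the same sign. Its closed components therefore miss $A$, and we discard them. This leaves an invariant Seifert surface $\Sigma$. After an equivariant isotopy it meets $A$ in horizontal discs at the $p_j$.

The quotient $\bar\Sigma=\Sigma/\rho$ has marked points $\bar p_0,\dots,\bar p_k$. Let $\gamma$ be its genus, and choose an orientation preserving diffeomorphism $\bar\Sigma_{k,\gamma}\to\bar\Sigma$ respecting these points.

The function $\arg v^4$ is a homotopy equivalence $(S^3\setminus A)/\rho\to S^1$. It gives a winding class in $H^1$ of each punctured quotient surface, with value 1 around $\bar p_0$ and value 2 around the other points. The two winding classes thus differ by a class of the unpunctured surface. Dragging $\bar p_0$ around a loop changes the winding class by the dual of that loop. So we may assume that the two classes correspond. Then the diffeomorphism lifts to an equivariant one, $\Sigma_{k,\gamma}\to\Sigma$.

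The lift sends $p_j$ to $p_{\pm j}$. Consider the Dehn twist about the boundary of a disc containing just the marked points $\bar p_0$ and $\bar p_j$. It preserves the winding class. It has a lift which exchanges $p_j$ and $p_{-j}$ and fixes the other $p_l$. So we may assume that every $p_j$ is sent to itself.

We now have two equivariant embeddings of $\Sigma_{k,\gamma}$, which we may take to agree near the $p_j$. Rotate the discs at $p_{\pm1},\dots,p_{\pm k}$ successively by full turns about $A$, until corresponding arcs of the $c_j$ are homotopic in $S^3\setminus A$ relative to the discs. The loops of the punctured tori already have equal winding numbers. So the two embeddings of a spine are equivariantly homotopic in $S^3\setminus A$, relative to the discs.

By general position in the free quotient, the surfaces differ by an equivariant isotopy and the moves of step 2. Hence the Seifert form of $\Sigma$ is as in (3).

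*Step 4: comparison with admissibility.* Let $V$ satisfy (1), with $T=V-V_0$ symmetric. Up to sign, $h$ permutes the unordered pairs of basis vectors. The only non-free orbits come from pairs inside $E$ and from pairs $\{x,h^2x\}$. Inspecting these orbits shows that $T=\operatorname{Tr}W$ is solvable if and only if

1. $T$ is even on $E\times E$, and $4\mid T(e_j,he_j)$ for all $j$;
2. $\mu(x):=V(x,h^2x)$ is even for $x=a_j,b_j$.

Condition 1 is the congruence of definition 2.1, because the quadratic form $T(e,he)$ has polarization $2T(e,he')$.

Condition 2 can be achieved by a change of basis. The equivariant transvections $a_j\mapsto a_j+b_j$ and $a_j\mapsto a_j+h^2b_j$ fix $E$ and preserve $V-V^T$. Modulo 2 they change $\mu(a_j)$ by $\mu(b_j)$ and by $\mu(b_j)+1$ respectively. So one of them makes $\mu(a_j)$ even. Then treat $b_j$ in the same way. $\square$

## 5. Sums of two squares and square classes of polynomials

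### 5.1. The necessary conditions

From now on a *form*, over $\mathbb Z$, $\mathbb Z_p$ or a field of characteristic 0, is a free module $L$ of finite rank with two pieces of data. These are an automorphism $h$ with $h^4=1$, and a bilinear form $V$ satisfying (1) with $J=V-V^T$ unimodular. Define $\Gamma$ by $V(x,x')=J(x,\Gamma x')$, and put
$$s=h^2,\qquad \nu=\Gamma^2-\Gamma,\qquad\theta=2\Gamma-1.$$
Then $h$ preserves $J$, and the adjoint of $\Gamma$ is $1-\Gamma=h^{-1}\Gamma h$. So $\nu$ is self-adjoint and commutes with $h$. Moreover
$$h\theta=-\theta h,\qquad \theta^2=1+4\nu.$$
The words orthogonal and isotropic refer to $J$, and *stable* means invariant under $\Gamma$ and $h$.

We have $\Delta_V=\det(z\Gamma+t^{-1/2})$. Multiplying by the same expression for $1-\Gamma$ gives
$$\Delta_V^2=\det(1-y\nu).\tag{4}$$
For an integral form, the eigenspaces of $s$ give $L\otimes\mathbb Q=L^+\perp L^-$ and $\Delta_V=\Delta_+\Delta_-$.

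**Lemma 5.1.** *For an integral form, $\Delta_+$ is a square and $\Delta_V$ satisfies* (S).

**Proof.** The operator $\theta$ has odd determinant. On $L^+$ it exchanges the two eigenspaces of $h$, and $J$ is non-degenerate on each of them. A self-adjoint operator on a symplectic space has a square characteristic polynomial. So $\det(1-y\nu)$ is a fourth power on $L^+$.

Let $\eta$ be a root of odd multiplicity of $\Delta_V$, hence of $\Delta_-$. By (4), the generalized eigenspace of $\nu$ for $1/\eta$ in $L^-\otimes\mathbb Q(\eta)$ has dimension $\equiv2\pmod4$. Through $h$ and $\theta$, its simple subquotients are modules over the quaternion algebra $(-1,\,1+4/\eta)$. This algebra must therefore be split, which means that $1+4/\eta$ is a sum of two squares. $\square$

**Proof of necessity in theorem 2.3.** Both conditions are preserved by products and hold for squares. By theorem 2.1 and remark 2.1 it suffices to check them for $\Delta_V(t^w)$ with $w$ odd.

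Condition (S) follows from lemma 5.1, because $(t^w-t^{-w})^2$ is $y(y+4)$ times a square in $\mathbb Z[y]$, and it does not vanish at the roots in question. Condition (C) follows from (2) and the identity $[\lambda](t^w)\cdot[w]=[\lambda w]$. $\square$

### 5.2. Realizing square classes

We will construct only the part $L^-$, since $L^+$ contributes a square. The tools, trace forms and gluing of lattices, are classical; compare [GM].

**Definition 5.1.** A *Gaussian lattice* is a $\mathbb Z[i]$-lattice $N$ with a non-degenerate $i$-invariant symmetric form $H\colon N\times N\to\mathbb Z$ and an $H$-self-adjoint endomorphism $\Gamma$ with $i\Gamma=(1-\Gamma)i$. Put $Q(x,x')=H(x,\Gamma x')$, so that $H=Q+i^*Q$. We call $N$ *even* if $Q(x,x)$ is always even. Unimodularity and signature refer to $H$. The polynomial $\Delta_N$ is defined as in (4).

Let $V$ be admissible on $L=L_{0,\gamma}$, and let $N=L/(1+s)L$, with $i=h$. The formula
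$$Q(ix,x')=V_-(x,x'):=V(x,x')-V(x,sx')$$
makes $N$ a unimodular Gaussian lattice with polynomial $\Delta_-$. We call it the *minus part* of $V$. The minus part $Q_0$ of $V_0$ is even and has signature 0.

**Lemma 5.2.** *Every even unimodular Gaussian lattice of signature 0 is the minus part of an admissible form with $k=0$.*

**Proof.** An indefinite unimodular $\mathbb Z$-lattice represents zero [Se]. So $N$ has an $H$-isotropic vector which is primitive over $\mathbb Z[i]$. As $H$ is even, this vector lies in a hyperbolic plane of the associated hermitian form. By induction $N$ is a sum of such planes. We may thus identify $(N,H)$ with the lattice coming from $V_0$.

The form $T_-=V_--(V_0)_-$ is symmetric, $i^*T_-=-T_-$, and $T_-(x,ix)$ is even. Hence $T_-=W'-i^*W'$ for an integral symmetric $W'$. Since $(1-s)L$ is a direct summand of $L$, there is an integral symmetric $W$ with $W((1-s)x,(1-s)x')=W'(x,x')$. Then $(\operatorname{Tr}W)_-=T_-$, and $V_0+\operatorname{Tr}W$ is the required form. $\square$

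**Lemma 5.3.** *Let $N$ be an even Gaussian lattice whose discriminant group $N^\#/N$ is a sum of groups $D_p$ of odd prime exponent $p$. Then some even unimodular Gaussian lattice of signature 0 has polynomial $f^2\Delta_N$.*

**Proof.** The group $D_p$ carries $i$, $\Gamma$ and the non-degenerate form $pH\bmod p$. It is a free $\mathbb F_p[i]$-module: when $p$ splits, the two eigenspaces of $i$ are dual.

Assume first that every $D_p$ has even rank. Hermitian forms over $\mathbb F_p[i]$ are classified by rank. So $D_p$ is isometric to the reduction of the minus part of some $V_0$. Its form $Q$ differs from $Q_0$ by an $i$-anti-invariant form, which we can write as $2(W-i^*W)$ modulo $p$. Then $Q_0+2(W-i^*W)$ defines an even unimodular Gaussian lattice $N_p$ of signature 0 with $N_p/pN_p\cong D_p$.

Let $N_p(-p)$ be $N_p$ with $H$ multiplied by $-p$. Its discriminant form is $-D_p$. Adjoin the diagonals of the groups $D_p\perp-D_p$ to
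$$N\perp\mathop{\perp}_p\bigl(N_p\perp N_p(-p)\bigr).$$
The result is a unimodular Gaussian lattice. It is even, since the index is odd. It has the signature of $N$, and its polynomial is $\Delta_N\prod_p\Delta_{N_p}^2$.

To correct ranks, choose $p^*=\pm p\equiv3\pmod4$ and put
$$B_p=\begin{pmatrix}2&1\\1&(1+p^*)/2\end{pmatrix}.$$
Let $G_p=\mathbb Z^2\oplus i\mathbb Z^2$, with $H=B_p\oplus B_p$ and $\Gamma$ the projection to the first summand. It is even, has polynomial 1, and has discriminant group $\mathbb F_p[i]$. Adding $G_p$ for each $D_p$ of odd rank reduces us to the first case.

We arrive at an even unimodular lattice, whose signature is divisible by 8 [Se]. The first case, applied to $G_3\perp G_3$, gives an even unimodular Gaussian lattice of signature 8 with square polynomial. Add copies of this lattice or of its negative. $\square$

**Proposition 5.1.** *If $\Delta$ satisfies* (S) *and is a square modulo 4, then some $f^2\Delta$ belongs to a rotary knot with $\lambda=1$.*

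**Proof.** By remark 2.1 we may assume that $\Delta=\sum c_jy^j$ is squarefree and not constant. Let $m$ be the even one of the numbers $\deg\Delta$ and $\deg\Delta+1$. Then $\chi=\sum c_jX^{m-j}$ is monic and squarefree. Moreover $\chi\equiv F^2\pmod4$ with $F$ monic of degree $m/2$.

Put $R=\mathbb Z[X]/(\chi)$, $R_p=R\otimes\mathbb Z_p$ and $\mathcal K=R\otimes\mathbb Q$. Let $\ell\colon\mathcal K\to\mathbb Q$ be the coefficient of $X^{m-1}$. The pairing $\ell(xx')$ is unimodular on $R$.

By (S), the unit $1+4X$ is a sum of two squares in $\mathcal K$. So the smooth conic
$$\alpha^2+\alpha+\beta^2=X$$
has a point over $\mathcal K$. It also has a point over $R_2$: choose $\beta$ with $\beta^2\equiv X$ modulo the radical, and find $\alpha$ by Hensel's lemma. A conic with a rational point satisfies weak approximation. So there is a solution $\alpha,\beta\in\mathcal K\cap R_2$.

On $\mathcal K\oplus i\mathcal K$ put
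$$H(x_1+ix_2,\ x_1'+ix_2')=\tfrac12\,\ell(x_1x_1'+x_2x_2'),\qquad\Gamma=\begin{pmatrix}1+\alpha&\beta\\ \beta&-\alpha\end{pmatrix}.$$
Then $\Gamma$ is self-adjoint, $i\Gamma=(1-\Gamma)i$, and $\nu=X$. So the polynomial is $\Delta$. We choose a lattice prime by prime.

*At 2* take $I\oplus iI$, where $I=2R_2+FR_2$. Since $F^2\in4R_2$, we have $xx'\in2R_2$ and $x^2\in4R_2$ for $x,x'\in I$. So this lattice is stable, integral and even. It is unimodular because $[R_2:I]=2^{m/2}$.

*At almost all odd $p$* the lattice $R_p\oplus iR_p$ is stable and unimodular.

*At the remaining $p$* stable lattices exist, because $\Gamma$ and $i$ generate a ring which is finite over $\mathbb Z$. Take a maximal stable lattice $\Lambda$ on which $H$ is integral. If $\Lambda^\#/\Lambda$ had exponent $p^e$ with $e\ge2$, then $\Lambda+p^{e-1}\Lambda^\#$ would be a larger one. So the exponent divides $p$.

The resulting global lattice satisfies the hypothesis of lemma 5.3. Now apply lemma 5.2, lemma 5.1 and proposition 4.1. $\square$

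**Proof of sufficiency in theorem 2.3.** Let $\Delta$ satisfy (S) and (C). Choose rotary knots $K_j$ with the linking numbers $\lambda_j$ of (C). By (2) and lemma 5.1, the polynomial $\Delta'=\Delta\prod\Delta_{K_j}$ satisfies (S) and is $\pm$ a square modulo 4. The constant term shows that the sign is $+$.

By proposition 5.1 some rotary knot $K$ has polynomial $f^2\Delta'$. The connected sum of $K$ and the $K_j$ is +achiral, and its polynomial is $\Delta$ times a square. $\square$

### 5.3. An ideal class obstruction

The square factor is needed even when $\Delta\equiv1\pmod4$, where the congruence (2) holds trivially.

**Proposition 5.2.** *The polynomial $\Delta=1-28y+656y^2$ satisfies* (S) *and* (C)*, but belongs to no achiral knot.*

**Proof.** The reciprocal roots are $14\pm2\sqrt{-115}$. Put $\nu_0=14+2\sqrt{-115}$ and $\delta=(20+\sqrt{-115})/5$. Then $1+4\nu_0=5\delta^2=\delta^2+(2\delta)^2$, which proves (S). Condition (C) is clear.

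Now $656$ is not a square, and $\Delta$ is irreducible of degree 2. By theorem 2.1 it suffices to exclude $\Delta=\Delta_V$. Suppose this holds, and let $R=\mathbb Z[\frac1{82}][\nu_0]$.

The field $\mathbb Q(\sqrt{-115})$ has class number 2. In it 2 is inert, and 41 is the norm of $(7+\sqrt{-115})/2$. So $R$ is a Dedekind ring of class number 2. The prime $\mathfrak p$ over 5 is not principal, as $x^2+115x'^2=20$ has no integer solution.

Since $656=2^4\cdot41$, the module $L[\frac1{82}]$ has an orthogonal summand $M$ of rank 4 on which $\nu$ is invertible. On $M$ we have $h^2=-1$, by lemma 5.1. Rationally $M$ is simple, because a module over a quaternion algebra has dimension at least 2. So $M$ is a fractional ideal $\mathfrak a$ of $R[i]$, with $\nu=\nu_0$ and $h=i$.

Write $J=\ell\circ\mathcal J$, where $\ell$ is the coefficient of $\nu_0$ and $\mathcal J$ is $R$-bilinear. Then $\mathcal J$ is alternating and unimodular. Hence the relative norm $N\mathfrak a\cong\bigwedge_R^2M$ is principal.

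The operator $\theta$ is $x\mapsto\beta\bar x$, where $\beta\bar\beta=5\delta^2$. By Hilbert's theorem 90 we may rescale $\mathfrak a$ so that $\beta=(2-i)\delta$. We have $(\delta)=\mathfrak q\mathfrak p^{-1}$, where $\mathfrak q$ has norm 103 and is inert in $R[i]$. Write $\mathfrak p=\mathfrak P\bar{\mathfrak P}$ with $(2-i)=\bar{\mathfrak P}^2$. Then $(\beta)=\mathfrak q\bar{\mathfrak P}\mathfrak P^{-1}$.

As $\theta M\subset M$, the ideal $\beta\bar{\mathfrak a}\mathfrak a^{-1}$ is integral. Its norm is $\mathfrak q^2$, so it equals $\mathfrak qR[i]$. Thus $\mathfrak P\mathfrak a$ is self-conjugate. Since $R[i]/R$ is unramified, it comes from an ideal $\mathfrak c$ of $R$. Taking norms gives $\mathfrak p\cdot N\mathfrak a=\mathfrak c^2$. So $\mathfrak p$ is principal, a contradiction. $\square$

## 6. The leading coefficient

The following theorem replaces the property proposed in [St, question 7.1].

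**Theorem 6.1.** *Let $n\ge1$ and $c\ne0$ be integers. There is an achiral knot with $\max\deg\Delta=n$ and leading coefficient $(-1)^nc$ if and only if*

1. *$c\equiv0$ or $1\pmod4$, and*
2. *in case $n=1$, the number $4c+1$ is a sum of two squares.*

*The knot can be chosen +achiral.*

**Proof.** For −achiral knots $c$ is a square, so both conditions hold. Let the knot be +achiral. By proposition 3.1 and (2), $\Delta$ is congruent modulo 4 to a product of a square and polynomials $(-1)^{(\lambda-1)/2}[\lambda](t^w)$. Modulo 4, the leading term of each factor is a power of $-y$. This gives condition 1. Condition 2 is (S).

For the converse it suffices to treat $n=1$ and $n=2$, since we can add figure-eight knots, which have polynomial $1-y$. We will use the minus part of $V_0$ on $L_{0,1}$. It has the $\mathbb Z[i]$-basis $x_1=ha_1$, $x_2=b_1$. In the basis $x_1,x_2,ix_1,ix_2$,
$$Q_0=B\oplus0,\qquad B=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

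*The case $n=1$.* Write $c=\alpha^2+\alpha+\beta^2$. Then $\beta\equiv c\pmod2$ and $4\mid\alpha(\alpha+1)$. Replacing $\alpha$ by $-1-\alpha$ if necessary, we have $4\mid\alpha$. If $c$ is odd, then
$$\begin{pmatrix}\beta&1+\alpha\\ \alpha&-\beta\end{pmatrix}$$
is admissible on $L_{1,0}$ and has polynomial $1-cy$.

If $c$ is even, let $\pi\colon L_{0,1}\to\mathbb Z[h]/(h^4-1)$ be the equivariant map with $\pi x_1=\pi x_2=1$. Add to $Q_0$ the pull-back under $\pi$ of the even form
$$\tfrac12\begin{pmatrix}\alpha&\beta\\ \beta&-\alpha\end{pmatrix}\quad\text{on }\mathbb Z[i].$$
Then $\nu=c$ on $\mathbb Q(i)(x_1+x_2)$ and $\nu=0$ on $\mathbb Q(i)(x_1-x_2)$. So $\Delta_-=1-cy$.

In lemma 5.2 we can take $W$ to be pulled back under $\pi$ too. Then $V=V_0$ whenever one argument lies in $\ker\pi$. The subspace $\ker\pi\cap L^+$ has half the dimension of $L^+$, and $V_0$ vanishes on it. So $\Delta_+$ is the same as for $V_0$, namely 1.

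*The case $n=2$, $4\mid c$.* Put $\beta=1-c/2$ and
$$Q_1=\begin{pmatrix}2&\beta\\ \beta&(\beta^2-1)/2\end{pmatrix},\qquad Q=Q_1\oplus(B-Q_1).$$
The leading coefficient of this Gaussian lattice is $\det Q=(-1)(-c)=c$. Since $Q\equiv Q_0\pmod2$, the form $T_-$ of lemma 5.2 is divisible by 2. Add the pull-back of $T_-/2$ to $V_0$. The result is admissible and has minus part $Q$. It agrees with $V_0$ on $L^+$, so $\Delta_+=1$.

*The case $n=2$, $c\equiv1\pmod4$.* For $c=1$ take $V_0$ on $L_{2,0}$. In general let $m$ and $d$ be odd, $4\mid\kappa$, and $r=d+m(m-1)$. In the basis $e_1,e_2,he_1,he_2$ the matrix
$$\begin{pmatrix}1&m-1&1&0\\ m&r&0&\kappa\\0&0&-1&-m\\0&\kappa&1-m&-r\end{pmatrix}$$
is admissible, with determinant $d^2+\kappa m^2+\kappa^2$. Let $2q$ be the highest power of 2 dividing $c-1$. Take $\kappa=-q^2$, $m=(c-1-q^4)/(2q)$ and $d=qm+1$. The determinant is then $2qm+1+q^4=c$. $\square$

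## 7. Deciding whether a polynomial occurs

A knot polynomial has only finitely many factorizations of the shapes in theorem 2.1, if constant factors are omitted. So we must decide whether a given $\Delta$ of degree $n$ equals $\Delta_V$ for an admissible $V$. By (2) we have $k\le n$, so we may fix $k$. We first make admissibility a local condition, and then bound the rank and the entries.

### 7.1. A local criterion

For a form $L$ put $\mathcal T(L)=\ker(1+s)/(1-s)L$. For $e\in\ker(1+s)$ put $q(e)=V(e,he)$. From (1) we get
$$q(e+(1-s)x)=q(e)+4V(e,hx)+4V(x,hx).$$
So $q\bmod4$ is defined on $\mathcal T(L)$. On $L^-$ put $H(x,x')=J(x,hx')$. Then $H(e,e)=q(e)+q(he)$. We write $q_0$ and $H_0$ for these objects on $(E,V_0)$.

Call a 2-adic form *free* if it is free over $\Lambda_2=\mathbb Z_2[h]/(h^4-1)$. Say that it has *type $k$* if, as a $\Lambda_2$-module, it is the sum of $E\otimes\mathbb Z_2$ and a free module, with $q\equiv q_0\pmod4$ on the first summand.

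**Lemma 7.1.** *An integral form $L$ of rank $>2k$ is isomorphic to an admissible form on some $L_{k,\gamma}$ if and only if $L\otimes\mathbb Z_2$ has type $k$ and $H$ has the signature of $H_0$.*

**Proof.** Necessity is clear. For sufficiency we first work over $\mathbb Z_2$.

On $E$ we have $H\equiv H_0\pmod 2$ and $H(e,e)\equiv H_0(e,e)\pmod 4$. The hermitian form of $H_0$ has an orthogonal basis, since each $\mathbb Z[i]e_1+\dots+\mathbb Z[i]e_j$ is unimodular. Apply the Gram–Schmidt process for $H$ to this basis. Then rescale, using that $1+4\mathbb Z_2$ consists of norms from $1+2\mathbb Z_2[i]$. This change of basis is trivial modulo 2. So it preserves $q\bmod4$, and it achieves $H=H_0$.

The orthogonal complement of $E$ is free. If it is non-zero, choose $a,b$ in it with $J(a,h^rb)=\delta_{r0}$. The module $\Lambda_2x$ is isotropic if and only if $J(x,hx)=0$. For $x=a+(\sigma+\tau h)b$ this equation reads
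$$J(a,ha)-\tau+(\sigma^2+\tau^2)J(b,hb)=0.$$
It is solvable modulo 2, hence over $\mathbb Z_2$ by Hensel's lemma. Replace $a$ by $x$, choose a new $b$, and subtract $J(b,hb)\,ha$ from $b$. This splits off a standard plane. By induction we get an equivariant isometry $g_2\colon L_{k,\gamma}\otimes\mathbb Z_2\to L\otimes\mathbb Z_2$ of the forms $J$ which respects $q\bmod4$. Here $\gamma\ge1$.

At an odd prime, $(L,J,h)$ splits into two symplectic lattices and a unimodular hermitian lattice. These are classified by rank, so there are isometries $g_p$ as well. By the signature condition and the Hasse principle for hermitian forms [Sch, ch. 10], we may identify the rational spaces. Then $g=(g_p)$ is a finite adelic point of their isometry group $G=\mathrm{Sp}\times\mathrm{Sp}\times\mathrm U$.

Let $\mathcal C$ be the open subgroup which preserves $L_{k,\gamma}$ and acts trivially on $\mathcal T(L_{k,\gamma})$. It suffices to show that $G(\mathbb A_f)=G(\mathbb Q)\,\mathcal C$. Indeed, the rational factor of $g$ is then an isometry $L_{k,\gamma}\to L$ respecting $q\bmod 4$.

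Consider the determinant of the unitary factor. By Hilbert's theorem 90 its adelic values have the form $x/\bar x$. Since $\mathbb Z[i]$ has class number 1, the idele $x$ is a rational element times a unit $u$. The rational part of $x/\bar x$ is a determinant from $G(\mathbb Q)$. The part $u/\bar u$ is a determinant from $\mathcal C$: lift $u$ to a unit of the group ring, and map $a_1\mapsto ua_1$, $b_1\mapsto\bar u^{-1}b_1$.

We are left with $\mathrm{Sp}\times\mathrm{Sp}\times\mathrm{SU}$. This group is simply connected, and it has no compact real factor because $\gamma\ge1$. So its rational points are dense in its finite adelic points, by strong approximation [PR, theorem 7.12]. $\square$

The criterion can be checked for any given form, because the first order theory of $\mathbb Z_2$ is decidable [AK].

### 7.2. Bounding the rank

A *$\pm$pencil* is a $\mathbb Z_2$-lattice with a unimodular form $B$ and a self-adjoint, topologically nilpotent operator $\Gamma$. Here $B$ is skew for $+$ and symmetric for $-$. We require that $B$ and $B(\cdot,\Gamma\cdot)$ be alternating modulo 2.

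Consider a free 2-adic form with $\nu$ topologically nilpotent. It equals $M\oplus hM$, where $M$ is the summand on which $\Gamma$ is topologically nilpotent. The module $M$ is isotropic and is free over $\mathbb Z_2[s]/(s^2-1)$. Hence $M_\pm=\frac{1\pm s}2M$, with $B_\pm=2J(\cdot,h\,\cdot)$, are $\pm$pencils with the same reduction modulo 2.

Conversely, two such pencils with isomorphic reductions *glue* to a free form. One takes their fibre product for $M$, and puts $J(x,hx')=\frac12(B_++B_-)(x,x')$.

**Lemma 7.2.** *If $\Delta$ has degree $n$ and belongs to an admissible form, then it belongs to one with the same $k$, with $\gamma\ge1$, and of rank at most $12n+24$.*

**Proof.** Split $L\otimes\mathbb Z_2=L^u\perp L^0$, with $\nu$ invertible on $L^u$ and topologically nilpotent on $L^0$. The form $V\bmod2$ is non-degenerate on $\mathcal T(L)=E/2E$, so $\nu$ is invertible there. Hence $\mathcal T(L^0)=0$, and $L^0$ is free by the Krull–Schmidt theorem.

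The projection of $E$ to $L^u$ therefore preserves $q\bmod4$. Its image is unimodular, so it is a direct summand, and the complement is free by Krull–Schmidt. Thus $L^u$ has type $k$, and so has its sum with any free form.

Let $U\subset L\otimes\mathbb Q$ be maximal among the stable isotropic subspaces on which $\nu$ is nilpotent. Put $Y=U^\perp/U$. This rational form has the same polynomial and signature as $L$. At odd primes it contains a stable unimodular lattice, induced by $L$. At 2 it is spanned by $L^u$, the pencils
$$M'_\pm=(M_\pm\cap U^\perp)/(M_\pm\cap U)$$
coming from $L^0$, and their images under $h$.

We bound $\dim Y$. The part where $\nu$ is invertible has dimension $2n$. On the nilpotent part $\nu=0$, since otherwise $\ker\nu\cap\operatorname{im}\nu$ would be a non-zero stable isotropic subspace. So this part is $Z\oplus hZ$ with $Z=\ker\Gamma$.

By maximality, $J(x,hx)\neq0$ for every non-zero $x\in Z$ with $sx=\pm x$. So $s=-1$ on $Z$, and $H|_Z$ is anisotropic. By Meyer's theorem, $\dim Z\le4$ or $H|_Z$ is definite. In the second case $Z\oplus hZ$ has signature $\pm2\dim Z$, whence $2\dim Z\le2n+2k\le4n$. In both cases $\dim Y\le6n+8$.

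The pencils $M'_+$ and $M'_-$ need not have isomorphic reductions. We repair this as follows. The reduction of any pencil has a symplectic basis in which $\Gamma$ is strictly triangular: take a vector $x$ in the kernel and use induction on $x^\perp/x$. Lift $B$ to the standard symplectic or hyperbolic form over $\mathbb Z$. Lift $B(\cdot,\Gamma\cdot)$ to a skew or symmetric integral matrix with the same zero entries. This shows that each reduction lifts to a pencil of either sign which is defined over $\mathbb Z$ and has nilpotent $\Gamma$.

Let $P_+$ be such a lift of $M'_-/2$, and $P_-$ such a lift of $M'_+/2$. Then $M'_+\perp P_+$ and $M'_-\perp P_-$ glue to a free form. The rational forms $(P_\pm\oplus hP_\pm)\otimes\mathbb Q$ have polynomial 1, contribute no signature, and have stable unimodular lattices at odd primes.

Adding them to $Y$ at most doubles its dimension. The sum contains an integral form with polynomial $\Delta$, the original signature, and 2-adic type $k$. Add a copy of $(L_{0,1},V_0)$ and apply lemma 7.1. $\square$

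### 7.3. Bounding the entries

The last step is a reduction theory argument of the classical kind.

**Proof of theorem 2.2.** By lemma 7.2 we may fix the rank, and assume that it exceeds $2k$. We construct a finite list of forms with polynomial $\Delta$ which contains an admissible one, up to isomorphism, if any exists in this rank. Lemma 7.1 then finishes the decision. Below, "bounded" means bounded by a computable function of $\Delta$ and the rank.

Let $L$ be admissible. Choose a maximal chain of primitive stable isotropic sublattices, and form the flag
$$0\subset L_1\subset\dots\subset L_r\subset L_r^\perp\subset\dots\subset L_1^\perp\subset L.$$
The quotients $L_j/L_{j-1}$ are rationally simple, and the upper quotients are their duals. The middle quotient is a form with no non-zero stable isotropic sublattice.

*The quotients have bases in which $\Gamma$, $h$ and (in the middle) $J$ are bounded.* Let $\chi_0$ be the product of the distinct irreducible factors of the characteristic polynomial of $\nu$. It is determined by $\Delta$ and the rank. The nilpotent operator $\chi_0(\nu)$ vanishes on the simple quotients. It also vanishes in the middle, since otherwise its last non-zero power would have a stable isotropic image.

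The real algebra defined by the relations on $\Gamma$ and $h$, together with $\chi_0(\nu)=0$, is a product of quaternion algebras. So it has finitely many modules and forms in each dimension. Hence there is a constant $C\ge1$ such that each of them has a basis, symplectic in the case of a form, in which $\Gamma$ and $h$ have operator norm at most $C$. For a given $C$ this is a first order statement over $\mathbb R$. So a suitable $C$ can be found by Tarski's algorithm.

Use the resulting Euclidean norm on a quotient of rank $d$, with covolume 1. Let $\mu_1\le\dots\le\mu_d$ be the successive minima. If $\mu_{j+1}>C\mu_j$, then the first $j$ minimal vectors span a stable subspace. In a simple quotient this cannot happen. In the middle it cannot happen while $\mu_j<1$, because the subspace would be isotropic. There also $\mu_d\ge1$, since $J\neq0$, and so $\mu_1\ge C^{-d}$.

In both cases Minkowski's second theorem bounds all $\mu_j$ from above and below. A reduced basis then has the required property.

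*The lattice $L$ has a basis in which $h$ and $J$ are bounded.* Lift these bases, and their dual bases, to $L$. Over $\mathbb R$ the flag has an $h$-invariant splitting in which $J$ is block anti-diagonal. To get it, choose an invariant isotropic complement of $L_r^\perp$, split $L_r$ invariantly, and split the complement dually.

This splitting is reached by a real block unipotent change of basis. Altering the lifts multiplies that matrix by an arbitrary integral block unipotent one. So we may assume that its entries lie in $[0,1]$. Then $h$ and $J$ are bounded.

*The list.* There is now a computable finite set of possibilities for the block sizes, $J$, $h$ and the diagonal blocks of $\Gamma$. Fix one with the correct polynomial. The integral $V$ inducing these data, with $\Gamma$ block triangular, are the solutions of a system of linear equations. So they form a coset of a computable lattice $\mathcal L$, or the empty set. All of them have polynomial $\Delta$.

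Adding an element of $4\mathcal L$ to $V$ does not affect admissibility. So it suffices to list representatives modulo $4\mathcal L$. $\square$

The algorithm is far from practical, and proposition 5.2 shows that the exact answer depends on class groups. This suggests the following problem.

**Question 7.1.** For irreducible $\Delta$, can realizability by a +achiral knot be expressed by local conditions and finitely many explicit reciprocity symbols in the field $\mathbb Q[y]/(\Delta)$?
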